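# The Maddah-Ali–Tse Bound Is Not Tight: Antenna Thresholds for the $K$-user MIMO Broadcast Channel With Delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the degrees of freedom (DoF) of the $K$-user broadcast channel with $M$ transmit antennas, $N$ antennas per receiver and delayed channel state information at the transmitter (CSIT). For $N=1$, Maddah-Ali and Tse gave an outer bound, attained it for $M\ge K$ and for $(M,K)=(2,3)$, and left its tightness open in general. We prove that it is not tight for any $2\le M\le K-2$. The converse holds for arbitrary nonlinear codes with feedback after every slot, and it extends to a range of MIMO settings. We also show that the bound is the exact DoF region whenever $M/N\le 1+1/\lfloor K/2\rfloor$. For four or five users and $M\le 2N$ the two results meet: the bound is tight if and only if $M\le 3N/2$. Both rest on the intersection of the subspaces overheard by several receivers. The scheme transmits in this intersection, and the converse shows that no code can create it for free when the channel does not provide it.

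**Index Terms.** Delayed channel state information, broadcast channel, MIMO, degrees of freedom, interference alignment.

## I. Introduction

In fast fading, channel feedback may be outdated by the time it reaches the transmitter. Maddah-Ali and Tse (MAT) showed in [1] that it still increases the DoF of the broadcast channel (BC). The transmitter reconstructs what each receiver has overheard and then sends signals that help several receivers at once. With single-antenna receivers and $M\ge K$, their scheme meets a genie-aided outer bound.

With fewer antennas than users, the general scheme of [1] no longer meets the bound. A different scheme in the same paper closes the gap for $(M,K)=(2,3)$, which leaves the possibility that only the schemes need improving. Later results pointed the same way. Vaze and Varanasi extended the bound to multi-antenna receivers and attained it for two users [2]. For three users with $M\le 2N$, it was attained in sum by Abdoli et al. [3] and as a region in [2]. Zhang and Wang treated further three-user settings [4]. We know of no published improvement of the bound.

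A related line of work concerns the interference channel. Building on retrospective interference alignment [5], Torrellas, Agustin and Vidal [6] schedule users in groups and retransmit in the *intersection of the subspaces overheard* by the non-intended receivers. In general position, $j$ subspaces of codimension $\theta$ in an $M$-dimensional space intersect in dimension

$$(M-j\theta)^+ .\tag{1}$$

This count ties the group size to the antenna ratio. Their TDMA groups (TG) scheme also runs on the BC, where it meets the outer bound for $1<M/N\le K/(K-1)$. The present work carries the count (1) to the BC and turns it into a converse.

The converse borrows several tools. Singling out the signals that a receiver already knows is the starting point of the linear converse of Lashgari, Avestimehr and Suh [7]. The quantized model and the study of codewords with equal images follow Davoodi and Jafar [8]. Conditionally independent copies go back to Zhang and Yeung [9]. Lemma 2 is an entropy form of Kaufman's projection argument [10]; see also [11].

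### A. Contributions

- For $N=1$ and all $2\le M\le K-2$, the MAT bound is not achievable by any code. The number of slots per delivered symbol per user exceeds the bound by at least a constant that does not depend on $K$. The same holds for MIMO receivers when $j-\frac12<M/N\le j$ for an integer $2\le j\le K-2$.
- For every $K$ and $M/N\le 1+1/\lfloor K/2\rfloor$, the DoF region is determined. This extends the three-user result of [2], [3] and about doubles the interval above one covered by the TG scheme.

### B. Organization

Section II gives the model and Section III the main results. Section IV describes the scheme, Section V proves the converse, and Section VI concludes.

### C. Notation

Logarithms are binary, and dimensions are complex. The floor $\lfloor\cdot\rfloor$ acts on every real and imaginary coordinate. For a subspace $\mu$, $\Pi_\mu$ is the projector onto its *orthogonal complement*. A random subspace is *uniform* if its law is unitarily invariant. We write $x^n=(x_1,\dots,x_n)$. Constants in $O(\cdot)$ depend only on $M$ and $N$.

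## II. System model

### A. Signal model

In slot $t$, receiver $k$ observes

$$Y_{k,t}=G_{k,t}X_t+Z_{k,t},$$

where $G_{k,t}\in\mathbb C^{N\times M}$. All channel and noise entries are i.i.d. $\mathcal{CN}(0,1)$. Let $G_t$ collect the $K$ channel matrices, and let $\rho=M/N$.

The messages $W=(W_1,\dots,W_K)$ are independent and uniform. The input $X_t$ is an arbitrary measurable function of $(W,G^{t-1})$, with average power at most $P$. After $n$ slots, receiver $k$ decodes $W_k$ from $(Y_k^n,G^n)$.

### B. Degrees of freedom

The DoF region is the closure of the set of limits of achievable rate tuples divided by $\log P$. With $C_\Sigma$ the sum capacity, define

$$d=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{K\log P},\qquad \Lambda_K=\sum_{k=1}^K\frac1{\min(M,kN)} .$$

**Theorem 1** (DoF outer bound [1], [2]). *Every DoF tuple, sorted as $d_1\ge\dots\ge d_K$, satisfies*

$$\sum_{k=1}^K\frac{d_k}{\min(M,kN)}\le 1,\tag{2}$$

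*and $d\le 1/\Lambda_K$.*

### C. Time-sharing

Sharing time among the permutations of the users shows that the sum capacity is approached with equal rates. Also, the left side of (2) equals $\sum_k(d_k-d_{k+1})\Lambda_k$, with $d_{K+1}=0$. So the whole region (2) is achievable if, for each $k\le K$, any $k$ users can get $1/\Lambda_k$ DoF each.

## III. Main results

**Theorem 2** (DoF region). *If $K\ge2$ and $\rho\le 1+1/\lfloor K/2\rfloor$, the DoF region is given by (2).*

*Proof:* See Section IV. ∎

**Theorem 3** (New DoF outer bound). *Let $j\ge2$ be an integer and $j-\frac12<\rho\le j$. There is a constant $c_{M,N}>0$ such that, for every $K\ge j+2$,*

$$d\le\frac1{\Lambda_K+c_{M,N}} .$$

*In particular, the MAT bound is not tight for $N=1$ and $2\le M\le K-2$.*

*Proof:* See Section V. ∎

For example, two antennas serving four single-antenna users give strictly fewer than $8/5$ sum DoF. For $(M,N)=(3,2)$, the sum DoF are exactly $8/3$ with four users and $30/11$ with five. Table I summarizes the case $N<M\le2N$.

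**Table I. Is the outer bound tight?**

| $K$ | Tight | Not tight |
|---|---|---|
| $2,3$ | $\rho\le2$ ([2], [3]) | never |
| $4,5$ | $\rho\le3/2$ | $3/2<\rho\le2$ |
| $\ge6$ | $\rho\le1+1/\lfloor K/2\rfloor$ | $3/2<\rho\le2$ |

Theorem 3 settles the tightness question in its range. It does not give the value of $d$ there, and we do not evaluate $c_{M,N}$.

## IV. Intersection scheme $(\rho\le 1+1/\lfloor K/2\rfloor)$

Time division suffices for $M\le N$. Assume $\theta=M-N>0$, and put $p=\lfloor K/2\rfloor$ and $g=K-p$.

### A. Overview of the precoding strategy

The hypothesis reads $(p+1)\theta\le M$. Hence, almost surely, any $p+1$ of the null spaces $\nu_k=\ker G_k$ of a slot form a direct sum.

An order-$j$ symbol is a linear combination of data symbols wanted by a given set of $j$ users. Each user starts with $b$ order-one symbols. The first $g-1$ phases raise the order to $g$, generalizing the first phase of the $(2,3)$ scheme in [1]. Each symbol then has only $p$ non-intended receivers, few enough for the intersection step of [6]. Noise is omitted until Section IV-D.

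### B. Superposition phases

In phase $j<g$, each set $U$ of $j+1$ users gets the same number of slots. In one such slot the transmitter sends $\sum_{k\in U}u_k$, where $u_k\in\mathbb C^M$ holds order-$j$ symbols for $U\setminus\{k\}$.

After feedback it forms $v=(G_ku_k)_{k\in U}$. Since

$$G_ku_k=Y_k-G_k\sum_{i\in U\setminus\{k\}}u_i ,$$

$v$ is the sum of a term known at receiver $k$ and a linear function of its $jM$ wanted symbols. That function is injective: its kernel is described by $u_i\in\nu_i$ for $i\ne k$ and $\sum_{i\neq k}u_i\in\nu_k$, and $j+1\le p+1$.

Therefore $jM$ generic combinations of $v$ let every user in $U$ decode. They are passed on as order-$(j+1)$ symbols.

### C. Intersection and broadcast phases

Each set $U$ of $g$ users now gets the same number of slots. In each slot a vector $u\in\mathbb C^M$ of its order-$g$ symbols is sent. The linear forms of $u$ overheard by all the other users make up

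$$\mathcal T=\bigcap_{k\notin U}\operatorname{rowspan}(G_k),\qquad\dim\mathcal T=M-p\theta\ge\theta .$$

Their common kernel $\sum_{k\notin U}\nu_k$ meets each $\nu_i$, $i\in U$, trivially. Let $T$ consist of $\theta$ generic rows from $\mathcal T$. Then $Tu$ is known outside $U$, and $(Y_i,Tu)$ determines $u$ for every $i\in U$.

Each receiver thus either knows or wants each vector $Tu$, and all receivers want the same number of entries. The last phase broadcasts that many generic combinations of all the entries, $N$ per slot. Decoding proceeds backwards through the phases.

### D. System parameters

Choose $b$ so that all counts are integers. Phase $j<g$ turns $(j+1)M$ symbols into $jM$ per slot, so there are $Kb/j$ symbols of order $j$. In the intersection phase each user is served in $b/M$ slots. The total duration is

$$\sum_{j=1}^{g-1}\frac{Kb}{j(j+1)M}+\frac{Kb}{gM}+\frac{\theta b}{MN}=b\Big(\frac1N+\frac{K-1}M\Big)=b\Lambda_K .$$

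Scale each precoder to unit Frobenius norm, which requires only past channels, and use Gaussian data of power $P$. Each receiver obtains its $b$ symbols plus noise whose covariance is almost surely finite and independent of $P$. By Fatou's lemma, coding across frames gives $1/\Lambda_K$ DoF per user. The hypothesis persists when users are removed, so Section II-C completes the proof of Theorem 2.

## V. Converse $(j-\frac12<\rho\le j,\ K\ge j+2)$

### A. Overview of the argument

Write $M=mN+\theta$ with $m=j-1$. Then $N/2<\theta\le N$ and $K\ge m+3$. Put $r=2\theta-N\ge1$.

Consider users $1,\dots,4$ and $m-1$ further users, whose messages are denoted by $W_0$. Let $\mathcal V_t$ be the common null space of the channels of these further users, with $\mathcal V_t=\mathbb C^M$ if $m=1$. It has dimension $N+\theta$. Given $\mathcal V_t$, the spaces

$$\nu_{k,t}=\mathcal V_t\cap\ker G_{k,t},\qquad k=1,\dots,4,$$

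are independent uniform $\theta$-dimensional subspaces of $\mathcal V_t$. We drop the slot index when it is clear. For distinct $i,j,k\le 4$, which from now on denote users,

$$\mathcal U_{ij}=\nu_i+\nu_j\ \text{ has dimension }2\theta,\qquad \dim(\nu_k\cap\mathcal U_{ij})=r .$$

Inside $\mathcal V$, the count in (1) for three receivers is $N+\theta-3\theta=-r<0$.

The proof measures, by a quantity $e$, how much of the signal is overheard by two of the users $1,2,3$ but not by a given third one. For a code close to the outer bound, Section V-D bounds $e$ from above, using the fourth user. Section V-E gives an incompatible bound from below.

Let $\lambda=2\lceil\frac12\log P\rceil$. Take a sequence of equal-rate codes with $P\to\infty$, vanishing error probability and $D:=H(W_k)=(d+o(1))n\lambda$. Set

$$\Delta=n\lambda-\Lambda_KD,\qquad R=(K-m)D/M .$$

Write $A\lesssim B$ if $A\le B+O(|\Delta|)+o(n\lambda)$, and $A\approx B$ if this holds in both directions. We will prove

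$$D\lesssim0 .\tag{3}$$

By Theorem 1, (3) gives $d\le O(1-\Lambda_Kd)$, which is Theorem 3.

### B. Quantization and geometric tools

Write $\lfloor X_t\rfloor=x_t+2^{\lambda/2}q_t$, where the real coordinates of $x_t$ lie in $\{0,\dots,2^{\lambda/2}-1\}$ and those of $q_t$ are integers. Let $y_{k,t}=\lfloor G_{k,t}x_t\rfloor$.

The power constraint gives $H(q^n)=O(n)$. The difference $Y_{k,t}-y_{k,t}-2^{\lambda/2}G_{k,t}q_t$ is $Z_{k,t}$ plus a term of bounded power, so $I(W;Y_k^n\mid y_k^n,q^n,G^n)=O(n)$. Fano's inequality then yields

$$H(W_k\mid y_k^n,G^n)=o(n\lambda),\qquad H(W\mid x^n,G^n)=o(n\lambda).\tag{4}$$

For a *scale* $s\in\{0,2,\dots,\lambda\}$, let $v[s]=\lfloor2^{-s/2}v\rfloor$ be the *cell* of a vector $v$. We use the following counting rule.

> If $v$ is known to lie in a ball of radius $\omega2^{s/2}$, and within $\omega2^{s'/2}$ of an affine space of dimension $p$, where $s'\le s$ and $\omega\ge2$, then describing $v[s']$ *costs* at most $p(s-s')+O(\log\omega)$ bits.

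Below, $\omega$ is always controlled by norms and least nonzero singular values of matrices that are rational in the real coordinates of $G_t$. The logarithm of the modulus of a nonzero polynomial in Gaussian variables is integrable. The overhead is thus $O(1)$ per slot on average, and we omit it.

**Lemma 1.**

1. *If $\mu$ is a uniform $f$-dimensional subspace of a $p$-dimensional space containing $\delta$, with $0<f<p$, then*
$$\Pr\{\operatorname{dist}(\delta,\mu)\le\omega\}=O\big((1+|\delta|^2/\omega^2)^{f-p}\big).$$
2. *If $\nu$ is uniform of dimension $\theta$ in $\mathbb C^M$, and $\Omega$ determines a vector $\delta$ within a fixed distance $\omega$ of $\nu$, then*
$$I(\Omega;\nu)\ge(M-\theta)\,\mathbb E\log(1+|\delta|^2/\omega^2)-O(1).$$
3. *Draw two subspaces independently and uniformly inside a uniform $p$-dimensional subspace of $\mathbb C^M$. If their dimensions sum to at most $p$, their mutual information is $O(1)$.*

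*Proof:* The ratio $\operatorname{dist}(\delta,\mu)^2/|\delta|^2$ has the $\mathrm{Beta}(p-f,f)$ law, which gives 1). A law supported on a set of uniform measure $\epsilon$ has divergence at least $\log(1/\epsilon)$ from the uniform law, which gives 2).

In 3), the two subspaces are spanned by two column blocks of a left unitarily invariant matrix whose Gram matrix is nonsingular Wishart with $p$ degrees of freedom. Replacing $p$ by $M$ makes them independent. The two Wishart densities differ by a constant times a power of the determinant, so their divergence is finite. Data processing concludes. ∎

**Lemma 2** (Projection). *Let $x$ take values in the alphabet of $x_t$. Let $\Omega$ determine a $p$-dimensional subspace $\mathcal S$ and confine $x$ to within $O(1)$ of a translate of $\mathcal S$. Let $\mu\subset\mathcal S$ be a random subspace of dimension $0<f<p$. Let $\iota$ be the mean divergence of its law given $(x,\Omega)$ from the uniform law in $\mathcal S$, and put $z=\lfloor\Pi_\mu x\rfloor$.*

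*Let $\pi_s$ be the probability of the realized cell $x[s]$ given $\Omega$. Let $s^*$ maximize $\pi_s2^{-(p-f)s}$, and put $\kappa=-\mathbb E\log\pi_{s^*}$. Then, up to additive terms $O(\log\lambda)$,*

$$H(x\mid\Omega)\le\kappa+p\,\mathbb Es^*,\tag{5}$$

$$H(x\mid z,\mu,\Omega)\le H(x\mid\Omega)-\kappa-(p-f)\,\mathbb Es^*+\iota,\tag{6}$$

$$H(x\mid z,\mu,\Omega)\le\tfrac fp\,H(x\mid\Omega)+\iota .\tag{7}$$

*Proof:* For (5), describe $s^*$, then the cell $x[s^*]$, then $x$ inside it.

For (6), let $\phi(x,\mu)$ be the mass, under the law of $x$ given $\Omega$, of the points $x'$ with $\lfloor\Pi_\mu x'\rfloor=z$. On this set $\pi_0/\phi$ is a probability mass function, so

$$H(x\mid z,\mu,\Omega)\le H(x\mid\Omega)+\mathbb E\log\phi .$$

Let $\bar\phi(x)$ be the average of $\phi$ over a uniform $\mu$. The variational formula for divergence gives $\mathbb E\log\phi\le\iota+\mathbb E\log\bar\phi$.

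Let $\tilde\pi_s$ be the mass of the $9^M$ cells equal or adjacent to $x[s]$. Grouping the points $x'$ by dyadic distance from $x$ and using Lemma 1.1,

$$\bar\phi\le O(1)\sum_s\tilde\pi_s2^{-(p-f)s}\le O(1)\,\pi_{s^*}2^{-(p-f)s^*}\sum_s\frac{\tilde\pi_s}{\pi_s}.$$

Since $\mathbb E[\tilde\pi_s/\pi_s]\le9^M$, Jensen's inequality gives (6). Eliminating $\mathbb Es^*$ between (5) and (6) gives (7), as $\kappa\ge0$. ∎

### C. The overheard part of the signal

For $k\le4$, define

$$z_{k,t}=\lfloor\Pi_{\nu_{k,t}}x_t\rfloor,\qquad A_{k,t}=(W_0,W_k,z_k^t),\qquad A_k=A_{k,n}.$$

Given $G_t$, the vector $z_{k,t}$ is equivalent, up to $O(1)$ bits, to the quantized outputs of user $k$ and the $m-1$ further users. By (4),

$$H(W_k\mid z_k^n,G^n)\approx0 .\tag{8}$$

The next lemma provides the nonlinear counterpart of the overheard subspace, namely the cell $x_t[s_{k,t}]$.

**Lemma 3.** *There are labels $J_t$, functions of $(W,G^{t-1})$ that include scales $s_{1,t},\dots,s_{4,t}$, such that $\sum_tH(J_t)\approx0$ and the following holds. Put $E_t=(J^t,G^{t-1})$ and $F=(J^n,G^n)$. Then $x_t[s_{k,t}]$ is a function of $(A_{k,t-1},E_t)$, and for $i\ne k$,*

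$$\sum_t\mathbb Es_{k,t}\approx R,\qquad H(A_k\mid F)\approx mD+(M-\theta)R,\tag{9}$$

$$H(W\mid A_k,F)\approx H(x^n\mid A_k,F)\approx H(A_i\mid A_k,F)\approx\theta R .\tag{10}$$

*Proof:* We start with the standard argument of [2]. For a nonempty set $T$ of users, let $\psi(T)=H(y_T^n\mid W_T,G^n)/(N|T|)$, and let $\psi(\emptyset)=n\lambda$. The rows of $G_t$ are exchangeable and independent of $(W,G^{t-1})$. Han's inequality [12] in each slot, or counting if $T=\emptyset$, gives for $l\notin T$

$$H(y^n_{T\cup l}\mid W_T,G^n)\lesssim N(|T|+1)\,\psi(T).$$

With (4), $\psi(T\cup l)\lesssim\psi(T)-D/(N(|T|+1))$. After $m$ steps, $\psi\lesssim R+\Delta$, so

$$H(z_k^n\mid W_0,W_k,G^n)\lesssim(M-\theta)R .$$

Apply Lemma 2 to $x_t$ with $\Omega=(A_{k,t-1},G^{t-1})$, $\mathcal S=\mathbb C^M$ and $\mu=\nu_{k,t}$, so that $\iota=0$. Call the resulting quantities $s_{k,t}$ and $\kappa_{k,t}$. Summing (6) and (5) over $t$,

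$$(M-\theta)R\gtrsim H(z_k^n\mid W_0,W_k,G^n)\gtrsim\sum_t\big(\kappa_{k,t}+(M-\theta)\mathbb Es_{k,t}\big),$$

$$MR\approx H(x^n\mid W_0,W_k,G^n)\lesssim\sum_t\big(\kappa_{k,t}+M\,\mathbb Es_{k,t}\big).$$

These force $\sum_t\kappa_{k,t}\approx0$ and $\sum_t\mathbb Es_{k,t}\approx R$, with near equality throughout.

Let $J_t$ list, for each $k\le4$, the scale $s_{k,t}$ and the rank of $x_t[s_{k,t}]$ among the cells of that scale, in decreasing order of probability given $\Omega$. The rank is at most $1/\pi_{s^*}$, so its entropy is at most $2\kappa_{k,t}+1$. Hence $\sum_tH(J_t)\approx0$, and conditioning on $J^n$ is negligible.

This proves (9). Then (10) follows from (4), because $z_i$ and $z_k$ together determine $x$ up to $O(1)$ bits. ∎

The symbols $H_t$ and $I_t$ will denote entropy and information conditioned on the *value* of $E_t$. Under this conditioning the scales are constants, and $G_t$ has its original law and is independent of $W$.

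For functions $f_t,g_t$ of $E_t$, put $\langle f\rangle=\sum_t\mathbb Ef_t$. Write $f\preceq g$ if $\langle(f-g)^+\rangle\lesssim0$, and $f\doteq g$ if this holds in both directions. Note that

$$f\preceq g\ \text{ and }\ \langle f\rangle\gtrsim\langle g\rangle\quad\Longrightarrow\quad f\doteq g .\tag{11}$$

Finally, define

$$\sigma=\min(s_1,s_2,s_3),\qquad S=\langle\sigma\rangle,\qquad e=R-S .$$

### D. Upper bound on $e$

The information shared by users $i$ and $j$ is captured by

$$\Gamma_{ij}=\Big(W_0,\ \big(\lfloor\Pi_{\mathcal U_{ij}}z_i\rfloor,\ z_i[s_j]\big)_{t\le n}\Big).$$

This is a function of $(A_i,F)$. Also $H(\Gamma_{ij}\mid A_j,F)=O(n)$, since $\nu_i,\nu_j\subset\mathcal U_{ij}$ and user $j$ knows $x[s_j]$. Given $\Gamma_{ij}$, each $z_i$ costs $\theta s_j$. By (8)–(10),

$$\theta R\approx H(A_i\mid A_j,\Gamma_{ij},F)\le H(A_i\mid\Gamma_{ij},F)\approx H(z_i^n\mid\Gamma_{ij},F)\lesssim\theta R .$$

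Therefore

$$I(A_i;A_j\mid\Gamma_{ij},F)\approx0,\qquad H(z_i^n\mid\Gamma_{ij},F)\approx\theta R .\tag{12}$$

**Lemma 4.** *For distinct $i,j,k\le4$, $\min(s_j,s_k)\preceq s_i$. Consequently, the three smallest of the four scales agree in the sense of $\doteq$.*

*Proof:* Put $s'=\min(s_j,s_k)$ and $s''=\min(s',s_i)$.

The sequence $z_j[s_i]$ is a function of $(A_j,F)$ and costs $O(n)$ given $(A_i,F)$. By (12), its entropy given $(\Gamma_{ij},F)$ is negligible. The same holds for $z_k[s_i]$ given $(\Gamma_{ik},F)$. Since $\nu_j\cap\nu_k=0$, these two sequences determine $x[s_i]$, and hence $z_i[s_i]$, up to $O(n)$ bits. So the sequence $z_i[s'']$ has negligible entropy given $(\Gamma_{ij},\Gamma_{ik},F)$.

Now describe $z_i^n$ given $(\Gamma_{ij},F)$, using $\dim(\mathcal U_{ij}\cap\mathcal U_{ik})=\theta+r$:

1. The vectors $\lfloor\Pi_{\mathcal U_{ik}}z_i\rfloor$ cost $(\theta-r)s_j$ per slot. They confine $z_i$ near an affine space of dimension $r$.
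2. The cells $z_i[s']$ cost $r(s_j-s')$ per slot. They complete $\Gamma_{ik}$.
3. The cells $z_i[s'']$ have negligible total cost.
4. The rest costs $rs''$ per slot.

Comparison with (12) gives $\theta R\lesssim\theta R-r\langle s'-s''\rangle$, which is the first claim. The second follows by summing over all choices of $i,j,k$. ∎

**Lemma 5.** $3Me\lesssim D$.

*Proof:* We have $H_t(x_t\mid x^{t-1},W_0,W_k)\le Ms_k$. The total of the left side is at least $H(x^n\mid W_0,W_k,F)\approx MR$, so the two sides agree by (11). Removing $W_k$ from the conditioning, for each $k$,

$$H_t(x_t\mid x^{t-1},W_0)\succeq M\max_{k\le4}s_k .$$

The total of the left side is at most $H(x^n\mid W_0,G^n)\le MR+D$. By Lemma 4, $\max_ks_k\doteq s_1+s_2+s_3+s_4-3\sigma$, whose total is $\approx R+3e$. ∎

### E. Lower bound on $e$

Only users $1,2,3$ are needed here. Let $b=W$. Given $(b,F)$, draw two further message tuples independently: $a$ from the law of $W$ given $(A_1(b),F)$, and $c$ from the law of $W$ given $(A_2(b),F)$. This gives a path

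$$a\ \overset{1}{\longleftrightarrow}\ b\ \overset{2}{\longleftrightarrow}\ c .$$

Each of $(a,F)$, $(b,F)$, $(c,F)$ has the law of $(W,F)$. Moreover $A_1(a)=A_1(b)$ and $A_2(b)=A_2(c)$. The construction is symmetric under $a\leftrightarrow c$, $1\leftrightarrow2$.

Given $E_t$, each tuple alone is independent of $G_t$, but several together are not. The next lemma locates this dependence. Put

$$\delta_1=x(a)-x(b),\qquad\delta_2=x(b)-x(c),\qquad\ell_i=\mathbb E[\log(1+|\delta_i|^2)\mid E_t].$$

By Lemma 3, $|\delta_i|=O(2^{s_i/2})$. Also, $\delta_i$ is within $O(1)$ of $\nu_i$.

**Lemma 6.** *We have $\ell_i\doteq s_i$ for $i=1,2$, and*

$$I_t(a,b;G\mid\nu_1)\doteq0,\qquad I_t(a,b,c;G\mid\nu_1,\nu_2)\doteq0,\tag{13}$$

$$H(W_0,a_3,c_3)\approx(m+1)D,\tag{14}$$

*where $a_3$ and $c_3$ are the messages of user 3 in $a$ and $c$.*

*Proof:* Clearly $\ell_1\preceq s_1$. Given $(b,F)$, describe the dyadic size of $\delta_1$ and then $\delta_1$ itself. This costs $\theta\ell_1+O(\log\lambda)$ per slot, while $H(x^n(a)\mid b,F)\approx\theta R$. By (11), $\ell_1\doteq s_1$. The same holds for $\ell_2$.

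Lemma 1.2 gives $I_t(a,b;\nu_1)\succeq(M-\theta)s_1$. On the other hand, $a$ and $b$ share $m$ messages, so

$$\langle I_t(a,b;G)\rangle\le H(a,b)-H(a,b\mid F)\lesssim(KD+MR)-(KD+\theta R).$$

Thus $\nu_1$ accounts for all of this information, which proves the first part of (13).

By Lemma 1.3, $I(\nu_1;\nu_2)=O(1)$. Hence $I_t(a,b,c;\nu_1,\nu_2)\succeq(M-\theta)(s_1+s_2)$, whereas

$$\langle I_t(a,b,c;G)\rangle\lesssim H(a,b,c)-KD-2\theta R\le2(M-\theta)R .$$

This proves the second part of (13), and shows $H(a,b,c)\approx KD+2MR$. The latter is the sum of the entropies of the $K+2(K-m)$ messages that make up $(a,b,c)$. Every subcollection is therefore nearly independent, which gives (14). ∎

We now follow user 3 at both ends of the path, and user 2 on the second edge:

$$B_t=A_{3,t}(a),\qquad C_t=A_{3,t}(c),\qquad Q_t=A_{2,t}(b)=A_{2,t}(c).$$

Inside $H_t$ and $I_t$, the letters $B,C,Q$ denote the values at time $t-1$. Define

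$$\eta_1=I_t(B,c;G\mid\nu_1),\qquad\eta_2=I_t(a,C;G\mid\nu_2).$$

**Lemma 7.**

$$H_t(z_2(b)\mid B,Q,G)\succeq(M-\theta)\sigma,\tag{15}$$

$$H_t(z_3(c)\mid B,C,G)\succeq(M-\theta)\sigma-(M+1)\eta_1,\tag{16}$$

$$H_t(z_3(a)\mid B,c,G)\succeq N\sigma .\tag{17}$$

*Proof:* Let $v,v'$ be the ends of edge $i$, and let $\{i,j,k\}=\{1,2,3\}$. Write $x=x(v)$, $\mu=\nu_k\cap\mathcal U_{ij}$ and $\zeta=\lfloor\Pi_\mu x\rfloor$. We first show that $x$ remains uniform along $\mu$ below scale $\sigma$.

Start from $H(x^n\mid A_k(v),F)\approx\theta R$. Revealing $x[\sigma]$ costs $\theta(s_k-\sigma)$ per slot. Revealing $\Gamma_{ij}$ then costs $(\theta-r)\sigma$ per slot, and $\zeta$ costs a further $O(1)$. The remaining entropy is $\gtrsim rS$.

The variable $\Gamma_{ij}$ has the same value at $v$ and $v'$, which are independent given $(A_i,F)$. By (12), $I(A_j(v');v\mid\Gamma_{ij},F)\approx0$. Everything revealed so far is a function of $(v,F)$, so

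$$H\big(x^n\mid(x[\sigma])^n,\zeta^n,A_k(v),A_j(v'),F\big)\gtrsim rS .\tag{18}$$

If $v'=b$ and $j$ is the other edge, the third tuple may be added to the conditioning, because it is independent of $v$ given $(A_j(b),F)$.

Let $\Xi$ be any function of the conditioning variables. The entropy $H_t(x\mid x[\sigma],\zeta,\Xi,G)$ is at most $r\sigma+O(1)$. By (18) and (11),

$$H_t(x\mid x[\sigma],\zeta,\Xi,G)\doteq r\sigma .$$

Apply Lemma 2 with $\Omega=(x[\sigma],\Xi,\Theta)$ and the following choices.

| Claim | $v,v'$ | $i,j,k$ | $\Xi$ | $\Theta$ | $\mathcal S$ |
|---|---|---|---|---|---|
| (15) | $b,a$ | $1,3,2$ | $B,Q$ | $\nu_1$ | $\mathbb C^M$ |
| (16) | $c,b$ | $2,1,3$ | $B,C$ | $\nu_1$ | $\mathbb C^M$ |
| (17) | $a,b$ | $1,2,3$ | $B,c$ | $\nu_1,\nu_2$ | $\mathcal U_{12}$ |

In the last row, $x(a)$ is within $O(1)$ of $x(c)+\mathcal U_{12}$, as the lemma requires.

Put $\eta=I_t(x,\Xi;G\mid\Theta)$. Given $(\nu_i,\nu_j)$, the space $\mu$ is uniform in $\mathcal U_{ij}$. So $\iota\le\eta$ in the last row. In the other rows, Lemma 1.3 gives $\iota\le\eta+I(\nu_1;\mu)=\eta+O(1)$.

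With $p=\dim\mathcal S$, inequality (7) yields $H_t(x\mid\Omega)\succeq p\sigma-(p/r)\eta$. Conditioning on $G$ loses at most $\eta$, so

$$H_t(x\mid\Omega,G)\succeq p\sigma-(M+1)\eta .$$

Given $(\Omega,G,z_k(v))$, the vector $x$ costs $\theta\sigma$ in the first two rows and $r\sigma$ in the last. Subtract these costs and recall that $2\theta-r=N$. Finally, $\eta\doteq0$ in the first and last rows by (13), and $\eta\le\eta_1$ in the second. ∎

**Lemma 8.** *$\eta_1\doteq(M-\theta)(s_2-\sigma)$ and $\eta_2\doteq(M-\theta)(s_1-\sigma)$. In particular, $\min(\eta_1,\eta_2)\doteq0$.*

*Proof:* Let $L_t$ be either $Q_t$ or the constant process $c$. In each slot reveal $J_t$, then $G_t$, then the new observations. The labels are negligible, and $G_t$ is independent of $B_{t-1}$ and of $L_{t-1}$ separately, given $E_t$. The chain rule gives

$$I(B_n;L_n\mid F)\approx I(B_0;L_0)+\big\langle I_t(B,L_{t-1};G)+I_t(B;L_t\mid L_{t-1},G)+I_t(B_t;L_t\mid B,G)\big\rangle .$$

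The left side is the same for both choices, because $c$ is independent of $a$ given $(Q_n,F)$. Since $Q_t$ is a function of $(c,G^t)$, the first and last terms on the right are at least as large for $c$ as for $Q$. The term $I_t(B;L_t\mid L_{t-1},G)$ vanishes for $c$. Hence

$$\langle I_t(B,c;G)\rangle\lesssim\langle I_t(B,Q;G)\rangle+\langle I_t(B;z_2(b)\mid Q,G)\rangle .$$

By (13), $I_t(B,Q;G)\preceq I_t(B,c;\nu_1)$. Given $(Q,G)$, the vector $z_2(b)$ costs $(M-\theta)s_2$. With (15), we obtain

$$\langle\eta_1\rangle\lesssim(M-\theta)\langle s_2-\sigma\rangle .\tag{19}$$

For the reverse bound, $B$ determines $x(a)[s_3]$. It thus determines a point $\hat x$ within $O(2^{\max(s_1,s_3)/2})$ of $x(b)$. The vector $\hat x-x(c)$ is within a distance of the same order of both $\delta_2$ and $\nu_2$. Lemmas 1 and 6 give

$$\eta_1\ge I_t(B,c;\nu_2)-O(1)\succeq(M-\theta)\big(s_2-\max(s_1,s_3)\big).$$

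Also $\eta_1\ge0$, and $(s_2-\max(s_1,s_3))^+\doteq s_2-\sigma$ by Lemma 4. Together with (19) and (11), this proves the claim for $\eta_1$. The claim for $\eta_2$ is symmetric. The last statement follows from $\min(s_1,s_2)\doteq\sigma$. ∎

**Lemma 9.** $D\lesssim(3M-\theta)e$.

*Proof:* We estimate $H(B_n,C_n\mid F)$ in two ways. By the chain rule,

$$H(B_n,C_n\mid F)\approx H(B_0,C_0)+\big\langle H_t(z_3(a),z_3(c)\mid B,C,G)-I_t(B,C;G)\big\rangle .$$

Adding (16) and (17) bounds the entropy inside the brackets from below by $(M-\theta+N)\sigma-(M+1)\eta_1$. By symmetry the same holds with $\eta_2$. By Lemma 8, the smaller of the two penalties is negligible. Moreover,

$$I_t(B,C;G)=I_t(B,C;G\mid\nu_1)+I_t(B,C;\nu_1)\le\eta_1+\eta_2+I(\nu_1;\nu_2).$$

Using (14) and Lemma 8,

$$H(B_n,C_n\mid F)\gtrsim(m+1)D+(M-\theta+N)S-2(M-\theta)e .\tag{20}$$

For the upper bound, $z_3(a)-z_3(c)$ is within $O(1)$ of $\Pi_{\nu_3}(\delta_1+\delta_2)$. Suppose $s_1\ge s_2$, the other case being symmetric. This difference has norm $O(2^{s_1/2})$. It lies within $O(2^{s_2/2})$ of the $\theta$-dimensional space $\Pi_{\nu_3}\nu_1$, and within $O(1)$ of the $N$-dimensional space $\Pi_{\nu_3}\mathcal V$. In either case it costs

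$$\theta|s_1-s_2|+N\min(s_1,s_2)\doteq\theta(s_1+s_2-2\sigma)+N\sigma .$$

By (8), $c_3$ has negligible entropy given $(z_3^n(c),F)$. So $H(C_n\mid B_n,F)\lesssim2\theta e+NS$, and (9) gives

$$H(B_n,C_n\mid F)\lesssim mD+(M-\theta)R+2\theta e+NS .\tag{21}$$

Comparing (20) with (21) and using $R-S=e$ proves the lemma. ∎

Lemmas 5 and 9 give

$$3Me\lesssim D\lesssim(3M-\theta)e .$$

Hence $e\lesssim0$, and then $D\lesssim0$. This is (3). The constant multiplying $|\Delta|$ depended only on $M$ and $N$ at every step, so Theorem 3 is proved.

## VI. Conclusion

The MAT outer bound does not describe the broadcast channel with delayed CSIT in general. With single-antenna receivers and at least two transmit antennas, it fails for all codes once the users outnumber the antennas by two. With multi-antenna receivers, it is the exact DoF region up to the ratio $1+1/\lfloor K/2\rfloor$, and this threshold is sharp within $M\le2N$ for four and five users.

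Two questions are not answered here. The first is the exact DoF in the range of Theorem 3, beginning with two antennas and four users. The second is whether the bound is tight for $1+1/\lfloor K/2\rfloor<\rho\le3/2$ when $K\ge6$, where intersections of more than three overheard subspaces matter.
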